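\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\KK}{\mathcal K}
\newcommand{\NN}{\mathcal N}
\newcommand{\HH}{\mathcal H}
\newcommand{\UU}{\mathcal U}
\newcommand{\EE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title[A.S. global well-posedness for the energy-critical Hartree equation]{Almost sure global well-posedness for the periodic energy-critical Hartree equation at all positive regularities}
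\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the defocusing energy-critical Hartree equation on $\T^d$, $d\ge6$, is almost surely globally well-posed for Gaussian data of every positive Sobolev regularity, that is, up to a full derivative below the critical space $H^1$. This includes the Schr\"odinger--Poisson system on $\T^6$. In dimension five we obtain all regularities above $1/2$. No invariant measure, smallness or symmetry is used.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the long time behavior of Schr\"odinger equations with supercritical random data. Since the work of Bourgain \cite{B96} it has been known that randomness allows one to construct local solutions below the scaling-critical regularity, and that an invariant Gibbs measure makes them global. Without such a measure one has to control the growth of the smoother part of the solution, as in Burq and Tzvetkov \cite{BT} and Colliander and Oh \cite{CO}.

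Nahmod and Staffilani \cite{NS} constructed local solutions of the energy-critical quintic NLS on $\T^3$ for Gaussian data slightly below $H^1$. They proposed global existence as the next step and identified two obstacles. There is no invariant measure, and the norm available for the smoother part is itself critical, so that the spacetime bounds of the deterministic theory \cite{HTT,IP} depend too badly on the energy.

The local theory has since been extended to the whole probabilistically subcritical range by Deng, Nahmod and Yue \cite{DNY2}, who also obtained global solutions for Gibbs data \cite{DNY1,DNY3}. For energy-critical equations, B\'enyi, Oh and Pocovnicu \cite{BOP} and Pocovnicu \cite{P} showed how an a priori energy bound for the remainder yields global existence. Such bounds are known for wave equations, also on tori \cite{OP}. For Schr\"odinger equations on $\R^d$ they have been obtained for randomized radial data \cite{KMV,DLM}, and at very low regularity for a randomization on shrinking frequency cubes \cite{SSW,TZ}. For the energy-critical Hartree equation on $\R^d$ and the usual unit-scale randomization, Feng, Ye and Yang \cite{FYY} treat radial $H^s$ profiles with $d\ge7$ and $s>1-\frac2d$. These Schr\"odinger results rely on Euclidean decay or on a continuous frequency variable, and neither is available on a torus.

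\smallskip
Here we carry out the program of \cite{NS} for the defocusing energy-critical Hartree equation
\begin{equation}\label{IVP}
\begin{cases}
iu_t+\Delta u=\NN(u):=(K|u|^2)\,u, & x\in\T^d=(\R/2\pi\Z)^d,\quad d\ge5,\\
u(0)=u_0 .
\end{cases}
\end{equation}
The Fourier multiplier $K$ has symbol $|n|^{4-d}$ for $n\neq0$ and $0$ for $n=0$. On $[-\pi,\pi]^d$ its kernel is $c_d|x|^{-4}$ plus a bounded function, with $c_d>0$. When $d=6$, \eqref{IVP} is the Schr\"odinger--Poisson system. The critical space is $H^1$ in every dimension.

\begin{definition}
Let $(g_n)_{n\in\Z^d}$ be independent standard complex Gaussian variables. A Gaussian datum of regularity $s$ is a random series
\begin{equation}\label{data}
\phi^\omega(x)=\sum_{n\in\Z^d}b_n\,g_n(\omega)\,e^{in\cdot x},\qquad |b_n|\lesssim\langle n\rangle^{-\frac d2-s}.
\end{equation}
\end{definition}

Almost surely $\phi^\omega\in H^\sigma$ for all $\sigma<s$. For the power law $b_n=\langle n\rangle^{-d/2-s}$, which is the choice in \cite{NS}, the energy is infinite when $s\le1$, and the mass is finite exactly when $s>0$. Set
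\[
\theta=0\quad\text{if } d\ge6,\qquad\qquad \theta=\tfrac12\quad\text{if } d=5 .
\]

\begin{theorem}[Main Theorem]\label{main}
Let $d\ge5$, $\theta<s\le1$, and let $\phi^\omega$ be as in \eqref{data}. Almost surely, the following holds for all $\psi\in H^1(\T^d)$ simultaneously. The problem \eqref{IVP} with $u_0=\phi^\omega+\psi$ has a global solution
\[
u\in C(\R;H^\sigma)\cap L^2_{\rm loc}(\R;\KK)\qquad\text{for all }\sigma<s .
\]
It is unique in $C(I;L^2)\cap L^2(I;\KK)$ on every compact interval $I\ni0$. It is the limit in $C(I;H^\sigma)$ of the finite energy solutions obtained by restricting \eqref{data} to $|n|_\infty\le 2^k$, as $k\to\infty$.
\end{theorem}

The norm $\KK$ is introduced in Definition \ref{spaces}. It is controlled by the $L^\infty$ norm, and $\|K|u|^2\|_\infty\lesssim\|u\|_\KK^2$. Without the randomization there may be no solution in this class even locally in time; see Remark \ref{needed}. Along the way we prove global well-posedness of \eqref{IVP} for all data in $H^1(\T^d)$, for which we know no reference.

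\smallskip
At these regularities a third obstacle joins the two above. The interaction of a high random frequency with a low frequency potential gains only half a derivative, so for $s\le\frac12$ one does not expect $u-e^{it\Delta}\phi^\omega$ to have finite energy. The remedy in the local theory, due to Bringmann \cite{Br} and to Deng, Nahmod and Yue \cite{DNY1}, is to propagate each dyadic block of the data by a linear flow that contains the low frequency potential. There the potential is independent of the block it acts on. Over long times and at large energy we have no such independence.

We therefore let the potential depend on the data in an arbitrary way. Proposition \ref{random} says that almost surely, for \emph{all} real potentials $V$ at once, a Gaussian block can be propagated so that it remains as small in $L^\infty$ as a free Gaussian wave, with an error in $H^1$ that is \emph{linear} in $\|\nabla V\|_{L^2_{t,x}}$. The proof compares $V$ with potentials that are white noise in time, at a geometric sequence of intensities, and uses no dispersion. Combining relative entropy with chaining is an idea from statistical learning, due to Audibert and Bousquet \cite{AB}; see also \cite{AAV}, and \cite{ZTL} for chains built by adding noise.

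The potential energy controls $\|\nabla V\|_{L^2}^2$ when $d\ge6$, and does so up to half a derivative when $d=5$. We thus obtain a linear Gronwall inequality in which no Strichartz norm appears. The critical theory is then needed only in qualitative form. We derive it from the Euclidean theorem of Miao, Xu and Zhao \cite{MXZ}, following the strategy of Ionescu and Pausader \cite{IP}.

We do not treat the quintic equation of \cite{NS} itself. Its potential is $|u|^4$, whose gradient is not controlled in $L^2$ by the energy.

\section{Removing the high-low interactions: the equation for the remainder}\label{remainder}

The letters $N,M$ denote dyadic integers. The spectrum of a function is the support of its spatial Fourier transform. Let $\chi_0$ be smooth, even, nonincreasing on $[0,\infty)$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and let $\chi(\xi)=\prod_j\chi_0(\xi_j)$. For $\lambda>0$, $P_{\le\lambda}$ is the multiplier $\chi(n/\lambda)$ and $P_{>\lambda}=1-P_{\le\lambda}$. We put $P_1=P_{\le1}$ and $P_N=P_{\le N}-P_{\le N/2}$ for $N\ge2$. Throughout we fix
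\[
\theta<\kappa<s .
\]

Write $\phi^\omega=\sum_Nz_N$, where $z_1$ contains the modes $|n|_\infty\le1$ and, for $N\ge2$, $z_N$ contains the modes $N/2<|n|_\infty\le N$. Let $u$ be a finite energy solution with
\begin{equation}\label{truncated}
u(0)=\psi+\sum_{N\le L}z_N,\qquad\text{and let}\quad V=K|u|^2 .
\end{equation}
We seek bounds that are uniform in $L$. For $2\le N\le L$ we will choose functions $Z_N$ with $Z_N(0)$ close to $z_N$ and with a small residual
\begin{equation}\label{fN}
f_N:=-(i\partial_t+\Delta-P_{\le N}V)Z_N .
\end{equation}
Set $Z=\sum_NZ_N$ and $w=u-Z$. Then
\begin{equation}\label{weq}
(i\partial_t+\Delta-V)w=f^0+f^1,\qquad f^0=\sum_Nf_N,\qquad f^1=\sum_N(P_{>N}V)Z_N .
\end{equation}
The products $(P_{\le N}V)Z_N$ no longer appear. We use \eqref{weq} for the energy estimate. For the spacetime estimates we rewrite it as
\begin{equation}\label{eeq}
(i\partial_t+\Delta)w=\NN(w)+e,\qquad e=f^0+f^1+(K\rho_2)w,\qquad \rho_2=2\re(w\bar Z)+|Z|^2 .
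\end{equation}

\section{Probabilistic set up}

We use two classical facts. The first follows from the Gaussian isoperimetric inequality, which gives $\mathbb P(\dist(g,G)\ge t)\le e^{-t^2}$.

\begin{lemma}\label{iso}
Let $g$ be a standard complex Gaussian vector in a finite dimensional Hilbert space. If $\mathbb P(g\in G)\ge\frac12$, then $\E\exp(\frac12\dist(g,G)^2)\le2$.
\end{lemma}

The second is the Donsker--Varadhan inequality, combined with the Cameron--Martin formula for the relative entropy of a shift.

\begin{lemma}\label{DV}
Let $\beta$ be a standard Brownian motion in $\R^m$ on $[0,T]$ and let $h\in L^2([0,T];\R^m)$. Let $Q$ be the equivalent measure under which $\beta(t)-\int_0^th$ is a standard Brownian motion. Then for every measurable $G\ge0$,
\[
\E_Q\,G(\beta)\le\tfrac12\|h\|_{L^2}^2+\log\E\, e^{G(\beta)} .
\]
\end{lemma}

Let $\HH$ be a finite dimensional complex Hilbert space with norm $|\cdot|$. Let $H_0,A_1,\dots,A_m$ be self-adjoint operators on $\HH$ with
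\begin{equation}\label{Ak}
\sum_k\|A_k\|^2\le1,\qquad\text{and put}\quad H_v(t)=H_0+\sum_kv_k(t)A_k
\end{equation}
for $v\in L^2([0,T];\R^m)$. The next lemma says that weak noise in the potential has a small effect, however large $v$ is.

\begin{lemma}\label{noise}
Let $0<\sigma\le1$, and let $v$ and $F\in L^2([0,T];\HH)$ be deterministic. Suppose that $\varphi(0)=\varphi^\sigma(0)=0$ and
\[
d\varphi=(iH_v\varphi+F)\,dt,\qquad
d\varphi^\sigma=(iH_v\varphi^\sigma+F)\,dt+i\sigma\sum_kA_k\varphi^\sigma\circ d\beta_k ,
\]
the latter in the Stratonovich sense. Then $\E|\varphi^\sigma(T)-\varphi(T)|^2\le2e^T\sigma^2\|\varphi\|_{L^2_t}^2$.
\end{lemma}

\begin{proof}
Let $\zeta=\varphi^\sigma-\varphi$. The It\^o correction in the equation for $\varphi^\sigma$ is $-\frac12\sigma^2\sum A_k^2\varphi^\sigma$. Since $H_v$ is self-adjoint, It\^o's formula gives
\begin{align*}
\frac d{dt}\E|\zeta|^2&=\sigma^2\sum_k\E\big(|A_k\varphi^\sigma|^2-\re\langle A_k\zeta,A_k\varphi^\sigma\rangle\big)\\
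&=\sigma^2\sum_k\E\re\langle A_k\varphi,A_k\varphi^\sigma\rangle\le\sigma^2\big(2|\varphi|^2+\E|\zeta|^2\big).
\end{align*}
Now apply Gronwall's inequality.
\end{proof}

\section{Function spaces}

Let $k(x)=(1+|x|^2)^{-d}$ and let $k_M$ be the periodization of $M^dk(Mx)$. Then $k_M*k_M\lesssim k_M$, and the kernel of any multiplier $a(n/M)$ with $a\in C_c^\infty$ is $O(k_M)$. In particular $K=\sum_MK_M$, where $K_M=KP_M$ has kernel $O(M^{4-d}k_M)$.

\begin{definition}\label{spaces}
For functions on $\T^d$ set
\[
\mu_M(f)=\|k_M*|f|^2\|_\infty^{1/2},\qquad
\|f\|_\KK^2=\sum_MM^{4-d}\mu_M(f)^2 .
\]
For a compact interval $I$, let $X(I)$ be the space of $w\in C(I;H^1)$ for which
\[
\|w\|_{X}=\|w\|_{L^\infty_tH^1}+\|(i\partial_t+\Delta)w\|_{L^1_tH^1}
\]
is finite. Define $X^0(I)$ in the same way with $L^2$ in place of $H^1$. Finally let
\[
\|w\|_{S(I)}^4=\sum_NN^{6-d}\|P_Nw\|^4_{L^4(I\times\T^d)} .
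\]
\end{definition}

Note that $\|f\|_\KK\lesssim\|f\|_\infty$, and that $\|\cdot\|_\KK$ is lower semicontinuous on $L^2$. For real $\rho$ we write $|\rho|_K^2=\int\rho K\rho$. By Plancherel's theorem, the inequality $2-2\theta\le d-4$, and Sobolev embedding,
\begin{equation}\label{pot}
\|K\rho\|_{H^{1-\theta}}\lesssim|\rho|_K\lesssim\|\rho\|_{\frac d{d-2}}\lesssim\|\rho\|_2 .
\end{equation}

\begin{lemma}\label{tame}
We have $\|K(f_1f_2)\|_\infty\lesssim\|f_1\|_\KK\|f_2\|_\KK$. For every permutation $(a,b,c)$ of $(1,2,3)$,
\[
\|K_M(f_1f_2)f_3\|_2\lesssim M^{4-d}\|f_a\|_2\,\mu_M(f_b)\,\mu_M(f_c),
\]
and consequently $\sum_M\|K_M(f_1f_2)f_3\|_2\lesssim\|f_a\|_2\|f_b\|_\KK\|f_c\|_\KK$.
\end{lemma}

\begin{proof}
Use $|K_M(f_1f_2)|^2\lesssim M^{2(4-d)}(k_M*|f_1|^2)(k_M*|f_2|^2)$ together with $\int(k_M*|f|^2)|h|^2=\int|f|^2(k_M*|h|^2)$.
\end{proof}

Thus $\NN(u)\in L^1_tL^2$ for $u\in C(I;L^2)\cap L^2(I;\KK)$, and we understand \eqref{IVP} through Duhamel's formula. For two such solutions, Lemma \ref{tame} and Gronwall's inequality give
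\begin{equation}\label{lip}
\|u-u'\|_{L^\infty_tL^2}\le\|u(0)-u'(0)\|_2\,\exp\big(C\|u\|^2_{L^2_t\KK}+C\|u'\|^2_{L^2_t\KK}\big).
\end{equation}

We recall two linear estimates. The first is \cite[Theorem 1.1]{KV}, which rests on \cite{B93,BD}. The second is \cite[Lemma 3.18]{B93}; see also \cite[Lemma 2.2]{KV}.

\begin{proposition}\label{linear}
{\rm(i)} If $q>2(d+2)/d$ and $|I|\lesssim1$, then
\[
\|e^{it\Delta}P_{\le N}f\|_{L^q(I\times\T^d)}\lesssim N^{\frac d2-\frac{d+2}q}\|f\|_2 .
\]
{\rm(ii)} Let $\gamma_N(t)=N^{-d}\sup_x|\sum_n\chi(n/N)e^{in\cdot x-it|n|^2}|$, $N\ge2$. If $(a,q)=1$, $1\le q<N$ and $|\frac t{2\pi}-\frac aq|\le\frac1{qN}$, then
\[
\gamma_N(t)\lesssim q^{-d/2}\big(1+N|\tfrac t{2\pi}-\tfrac aq|^{1/2}\big)^{-d}.
\]
\end{proposition}

By Dirichlet's lemma such $a,q$ exist for every $t$. Since $\frac9{10}\cdot\frac d2>2$, and since $a\ne0$ forces $q\gtrsim1/|t|$, we deduce
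\begin{equation}\label{kernel}
\int_0^{2\pi}\gamma_N^{9/10}\,dt\lesssim N^{-2},\qquad
\gamma_N(t)\lesssim(N^2|t|)^{-d/2}+|t|^{d/2} .
\end{equation}

\begin{lemma}\label{str}
Let $|I|\le2$, $w\in X(I)$ and $x_N=\|P_Nw\|_X$. Then $\sum x_N^2\lesssim\|w\|_X^2$ and
\begin{gather}
\|P_Nw\|_{L^q_{t,x}}\lesssim N^{\frac d2-1-\frac{d+2}q}x_N\quad(q=3,4),\qquad
\|P_Nw\|_{L^2_tL^\infty}\lesssim N^{\frac d2-2}x_N,\label{S1}\\
\|\mu_M(P_Nw)\|_{L^2_t}\lesssim M^{\frac d2-2}\min\big(\tfrac MN,\tfrac NM\big)^{1/2}x_N .\label{S2}
\end{gather}
In particular $\|w\|_S+\|w\|_{L^2_t\KK}\lesssim\|w\|_X$. If $w_1$ has spectrum in $|n|_\infty\ge N_1$, $w_2$ has spectrum in $|n|_\infty\le2N_2$, and $N_1\ge4N_2$, then
\begin{equation}\label{S3}
\|w_1w_2\|_{L^2_{t,x}}\lesssim N_2^{\frac d2-1}\Big(\frac{N_2}{N_1}+\frac1{N_2}\Big)^{1/20}\|w_1\|_{X^0}\|w_2\|_{X^0}.
\end{equation}
\end{lemma}

\begin{proof}
By Duhamel's formula and Minkowski's inequality it is enough to consider free waves. The $L^q$ bounds are Proposition \ref{linear}(i). Since $\int_0^{2\pi}\gamma_M\lesssim M^{-2}$, the $TT^*$ argument and Galilean invariance give
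\[
\|e^{it\Delta}f\|_{L^2_tL^\infty}\lesssim M^{\frac d2-1}\|f\|_2
\]
whenever the spectrum of $f$ lies in a cube of side $O(M)$. This proves \eqref{S1}, and \eqref{S2} for $N\le M$.

For $N>M$, write $f=\sum_{j\in\Z^d}f_j$, where $f_j$ has spectrum in $Mj+[0,M)^d$. On $f_j\bar f_{j'}$ the multiplier $\hat k(n/M)$ agrees with $\hat k(n/M)\chi(n/M-j+j')$. The kernel of the latter has $L^1$ norm $O(\langle j-j'\rangle^{-d-1})$, because all derivatives of $k$ are integrable. Hence $\mu_M(f)^2\lesssim\sum_j\|f_j\|_\infty^2$, and \eqref{S2} follows.

The estimate \eqref{S3} is of the type introduced in \cite{HTT}. By Plancherel and Cauchy--Schwarz it suffices to show, for $|\xi|\ge N_1/2$ and $c\in\Z$, that
\[
\#\{m:\ |m|_\infty\le2N_2,\ |m|^2-\xi\cdot m=c\}\lesssim N_2^{d-2}\nu^{1/10},\qquad \nu=\tfrac{N_2}{N_1}+\tfrac1{N_2}.
\]
This number is at most
\[
\frac1{2\pi}\int_0^{2\pi}\sum_m\chi\Big(\frac m{2N_2}\Big)\chi_0\Big(\frac{\xi\cdot m+c}{4dN_2^2}\Big)e^{-it(|m|^2-\xi\cdot m-c)}\,dt .
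\]
The sum has $O(N_2^d\nu)$ nonzero terms. Writing $\chi_0$ as a Fourier integral shows that it is also $O(N_2^d\gamma_{2N_2}(t))$. It is therefore $O(N_2^d\nu^{1/10}\gamma_{2N_2}^{9/10})$, and we apply \eqref{kernel}.
\end{proof}

\section{Almost sure global well-posedness for the initial value problem \eqref{IVP}}

Theorem \ref{main} follows from three propositions. Only the first is probabilistic.

\begin{proposition}\label{random}
Almost surely, for all $T,B\ge1$ there is $C<\infty$ with the following property. Let $N\ge2$, and let $V$ be any real potential on $[0,T]\times\T^d$ with zero spatial mean and with $|\hat V(t,n)|\le B$ for all $t,n$. Then there is $Z_N\in H^1([0,T];L^2)$, with spectrum in $N/4\le|n|_\infty\le2N$, such that
\begin{gather}
\|Z_N\|_{L^\infty_{t,x}}\le CN^{-\kappa},\label{Z1}\\
\|Z_N(0)-z_N\|_{H^1}+\|f_N\|_{L^2_tH^1}\le CN^{-\kappa}\big(1+\|\nabla P_{\le N}V\|_{L^2_{t,x}}\big),\label{Z2}
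\end{gather}
where $f_N$ is defined by \eqref{fN}.
\end{proposition}

We fix $\omega$ in this event, and such that $\phi^\omega\in H^\sigma$ for all $\sigma<s$. By conservation of mass, the potentials in \eqref{truncated} satisfy the hypothesis with $B$ independent of $L$.

\begin{proposition}\label{energy}
Let $u\in X([0,T])$ solve \eqref{IVP} with data \eqref{truncated}. Define $Z_N$ by Proposition \ref{random}, and $w,f^0$ as in Section \ref{remainder}. Then
\[
\|w\|_{L^\infty_tH^1}+\|V\|_{L^\infty_tH^{1-\theta}}+\|f^0\|_{L^2_tH^1}\le C(\omega,\psi,T),
\]
uniformly in $L$.
\end{proposition}

\begin{proposition}\label{critical}
For every $E\ge1$ there are $\delta>0$ and $\Lambda\ge E$ with the following property. If $|I|\le\delta$ and $w\in X(I)$ satisfies
\[
\|w\|_{L^\infty_tH^1}\le E,\qquad \|(i\partial_t+\Delta)w-\NN(w)\|_{L^1_tH^1}\le\delta,
\]
then $\|w\|_{X(I)}\le\Lambda$.
\end{proposition}

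They are proved in Sections \ref{proof-random}, \ref{proof-energy} and \ref{proof-critical} respectively.

\begin{corollary}\label{H1}
For every $u_0\in H^1(\T^d)$, \eqref{IVP} has a unique global solution that belongs to $X(I)$ for all compact $I$.
\end{corollary}

\begin{proof}
Lemma \ref{tame} gives $\|\NN(u)\|_{H^1}\lesssim\|u\|_\KK^2\|u\|_{H^1}$. Let $A=1+\|u_0\|_{H^1}$ and $\eta\ll1/A$, and take $I\ni0$ so short that $\|e^{it\Delta}u_0\|_{L^2(I;\KK)}\le\eta$. By Lemmas \ref{tame} and \ref{str}, the Duhamel map is a contraction for the $L^\infty_tL^2$ metric on
\[
\{u:\ \|u\|_{L^\infty_tH^1}\le2A,\ \|u\|_{L^2_t\KK}\le2\eta\}.
\]
The fixed point lies in $X(I)$. It conserves mass and, by Lemma \ref{identity} below with $Z=0$, energy. So its $H^1$ norm stays bounded. By Proposition \ref{critical} its $X$ norm is bounded up to any finite endpoint of its lifespan. It therefore has a limit in $H^1$ there and can be continued.
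\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Uniqueness follows from \eqref{lip}. By time reversal it suffices to work on $[0,T]$. Let $u_L$ be the solution with data \eqref{truncated}, and decompose it as $w+Z$. All constants below are independent of $L$. By \eqref{Z1} and Proposition \ref{energy}, $\|Z\|_{L^\infty_{t,x}}\lesssim1$ and $\|w\|_{L^\infty_tH^1}\le E$ for some $E$.

We estimate the error $e$ in \eqref{eeq} at a fixed time. By \eqref{Z1} and Lemma \ref{tame},
\[
\|f^1\|_{H^1}\lesssim\|\nabla V\|_2,\qquad \|K\rho_2\|_\infty\lesssim1+\|w\|_\KK .
\]
If $d\ge6$, then $\|\nabla V\|_2\lesssim1$, and Sobolev embedding gives
\[
\|w\nabla K\rho_2\|_2\le\|w\|_{\frac{2d}{d-2}}\|\nabla K\rho_2\|_d\lesssim\|\rho_2\|_{\frac{2d}{d-2}}\lesssim1 .
\]
If $d=5$, then $\nabla K$ is a Riesz transform, so $\|\nabla V\|_2+\|w\nabla K\rho_2\|_2\lesssim1+\|w\|_4^2$. In this dimension \eqref{S1} gives $\|w\|_{L^4_{t,x}}\lesssim\|w\|_X$. In both cases, for $I\subset[0,T]$ with $|I|\le1$,
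\[
\|e\|_{L^1(I;H^1)}\le C|I|^{1/2}(1+\|w\|_{X(I)})^2 .
\]
Take $\delta,\Lambda$ from Proposition \ref{critical}. If $|I|\le\delta$ and $C|I|^{1/2}(1+2\Lambda)^2\le\delta$, a continuity argument gives $\|w\|_{X(I)}\le\Lambda$. Summing over such intervals,
\[
\sup_L\|u_L\|_{L^2([0,T];\KK)}<\infty .
\]
By \eqref{lip}, $u_L$ converges in $C([0,T];L^2)$ to some $u$, which lies in $L^2_t\KK$. By Lemma \ref{tame}, $\NN(u_L)\to\NN(u)$ in $L^1_tL^2$, so $u$ is a solution. Applying \eqref{lip} to $u_L$ and its translates gives
\[
\|u_L(t,\cdot+y)-u_L(t)\|_2\lesssim\|u_L(0,\cdot+y)-u_L(0)\|_2 .
\]
Hence $u_L$ is bounded in $L^\infty_tH^\sigma$ for every $\sigma<s$. Interpolation gives convergence in $C_tH^\sigma$ for every $\sigma<s$.
\end{proof}

\begin{remark}\label{needed}
Let $0<s<1$ and $\phi=\sum\langle n\rangle^{-d/2-s}e^{in\cdot x}$. Then \eqref{IVP} with $u_0=\phi$ has no solution in $C_tL^2\cap L^2_t\KK$ on any interval $[0,\delta]$. Indeed, for such a solution \eqref{lip} and Lemma \ref{tame} give $\|\NN(u)(\cdot+y)-\NN(u)\|_2\lesssim|y|^s\|u\|_\KK^2$. Hence
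\[
\|P_M(u(t)-e^{it\Delta}\phi)\|_\infty\lesssim M^{\frac d2-s}\int_0^t\|u\|_\KK^2 .
\]
For $t\ll M^{-2}$ we have $|P_Me^{it\Delta}\phi(0)|\gtrsim M^{d/2-s}$. Since $\mu_M(u)\gtrsim\|P_Mu\|_\infty$, it follows that $\|u\|^2_{L^2_t\KK}\gtrsim M^{2-2s}$ for all large $M$, which is impossible.
\end{remark}

\section{Auxiliary lemmata}

We begin with an energy identity. The self-interaction of $Z$ is deliberately left out of the energy.

\begin{lemma}\label{identity}
Let $u\in X(I)$ solve \eqref{IVP} and let $Z\in H^1(I;L^2)$ have bounded spectrum. Set $w=u-Z$, $f=(i\partial_t+\Delta-V)w$ with $V=K|u|^2$, and
\[
\rho_1=|u|^2-|Z|^2,\qquad V_1=K\rho_1,\qquad V_2=K|Z|^2,\qquad
\EE=\tfrac12\|\nabla w\|_2^2+\tfrac14|\rho_1|_K^2 .
\]
Then $\EE$ is absolutely continuous and
\begin{equation}\label{dE}
\begin{split}
\EE'={}&-\int\nabla V_2\cdot\im(\bar w\nabla w)+\int V_1\im(\bar Zf)+\im\int\nabla\bar w\cdot\nabla f\\
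&+\int\nabla V_1\cdot\im(\bar Z\nabla w)+\int\nabla V_1\cdot\im(\bar w\nabla Z).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Let $j(h)=\im(\bar h\nabla h)$. Since $(i\partial_t+\Delta-V)Z=-f$, we have $\partial_t\rho_1=-2\dv(j(u)-j(Z))+2\im(\bar Zf)$. Hence
\begin{align*}
\tfrac14\tfrac d{dt}|\rho_1|_K^2&=\int\nabla V_1\cdot(j(u)-j(Z))+\int V_1\im(\bar Zf),\\
\tfrac12\tfrac d{dt}\|\nabla w\|_2^2&=-\int\nabla V\cdot j(w)+\im\int\nabla\bar w\cdot\nabla f .
\end{align*}
All terms are integrable in time by Lemma \ref{tame}, because $w,Z\in L^\infty_tH^1\cap L^2_t\KK$. The first line is justified by replacing $K$ with $KP_{\le M}$ and letting $M\to\infty$. The second holds because $w\in X(I)$. Adding the two gives \eqref{dE}.
\end{proof}

Next we show that on short intervals only comparable frequencies interact.

\begin{lemma}\label{near}
For every $\eps>0$ there are a dyadic $R$ and $C_\eps$ with the following property. Let $|I|\le1$, $w\in X(I)$ and $w^M=\sum_{M/R\le N\le RM}P_Nw$. Then
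\begin{equation}\label{near1}
\Big\|\NN(w)-\sum_{M\ge R}K_M(|w^M|^2)w^M\Big\|_{L^1_tH^1}\le(\eps+C_\eps|I|)\|w\|_X^3 ,
\end{equation}
and
\begin{equation}\label{near2}
\|\NN(w)\|_{L^1_tH^1}\le(\eps+C_\eps|I|)\|w\|_X^3+C_\eps\|w\|_S\|w\|_X^2 .
\end{equation}
\end{lemma}

\begin{proof}
Normalize $\|w\|_X=1$ and set $c_M=\sum_N\min(\frac MN,\frac NM)^{1/4}x_N$, so that $\sum c_M^2\lesssim1$. Write $\mathcal T_M(a,b,c)=K_M(a\bar b)c$. The terms $\mathcal T_M(w,w,w)$ with $M<R$ contribute $O_R(|I|)$. For $M\ge R$, by the Leibniz rule, we must estimate in $L^1_tL^2$ differences such as
\[
\mathcal T_M(\partial w,w,w)-\mathcal T_M(\partial w^M,w^M,w^M),\qquad \partial\in\{1,\partial_1,\dots,\partial_d\}.
\]
The position of $\partial$ will play no role.

Let $R_1\le R/4$ be dyadic and let $\tilde w=\sum_{M/R_1\le N\le R_1M}P_Nw$. By Lemma \ref{tame} and \eqref{S2}, replacing every undifferentiated factor by $\tilde w$ costs $O(R_1^{-1/4}c_M^2)$. We are left with $\mathcal T_M(\partial(w-w^M),\tilde w,\tilde w)$, where
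\[
\|\tilde w\|_{X^0}\lesssim_{R_1}M^{-1}c_M,\qquad\|\tilde w\|_{L^2_tL^\infty}\lesssim_{R_1}M^{\frac d2-2}c_M .
\]
The frequencies $N<M/R$ of $\partial w$ are $O((M/R)^{d/2-1})$ in $L^2_tL^\infty$. Placing one copy of $\tilde w$ in $L^\infty_tL^2$, we see that they contribute $O_{R_1}(R^{1-d/2}c_M^2)$.

For the frequencies $N>RM$, write $K_M$ as an integral of translations, of total mass $O(M^{4-d})$. Apply \eqref{S3} to translates of $\partial P_{>RM}w$ and of one copy of $\tilde w$, and place the other copy in $L^2_tL^\infty$. Since $M\ge R$, the result is $O_{R_1}(R^{-1/20}c_M^2)$. Summing in $M$, and choosing first $R_1$ and then $R$ large, proves \eqref{near1}.

Finally, $\|w^M\|_{L^4_{t,x}}\lesssim_RM^{(d-6)/4}\min(c_M,\|w\|_S)$ by \eqref{S1}. Hence
\[
\|K_M(|w^M|^2)w^M\|_{L^1_tH^1}\lesssim_RM^{5-d}\|w^M\|_{L^2_tL^\infty}\|w^M\|_{L^4_{t,x}}^2\lesssim_Rc_M^2\|w\|_S,
\]
which gives \eqref{near2}.
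\end{proof}

On $\R^d$ let $\NN_0(U)=c_d(|x|^{-4}*|U|^2)U$, and define the $S$ norm by summing over all $N\in2^\Z$. We use the following theorem of Miao, Xu and Zhao \cite[Theorem 1.1]{MXZ}, together with the persistence of regularity lemma in Section 2 of that paper.

\begin{theorem}\label{MXZ}
Let $d\ge5$. For every datum in $\dot H^1(\R^d)$, the equation $iU_t+\Delta U=\NN_0(U)$ has a unique solution in $C_t\dot H^1\cap L^6_tL^{6d/(3d-8)}$, and it is global. For admissible $(q,r)$, the norm $\|\nabla U\|_{L^q_tL^r(\R\times\R^d)}$ is bounded in terms of an upper bound for the energy.
\end{theorem}

\begin{lemma}\label{euclid}
Let $J$ be an interval. Suppose that $U\in L^\infty(\R;\dot H^1(\R^d))$ satisfies
\[
(i\partial_t+\Delta)U=\mathbf 1_J\,\NN_0(U)\in L^1_t\dot H^1,\qquad\|\nabla U\|_{L^\infty_tL^2}\le E .
\]
Then $U_-=\lim_{t\to-\infty}e^{-it\Delta}U(t)$ exists in $\dot H^1$, and $\|U\|_{S(\R)}^4\le A(E)\|\nabla U_-\|_2^2$.
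\end{lemma}

\begin{proof}
By Duhamel's formula and the Euclidean Strichartz estimates, $U_-$ exists, $U$ has finite Strichartz norms, and
\[
\|U\|_S+\|\nabla U\|_{L^3_tL^r}\lesssim\|\nabla U_-\|_2+\|\NN_0(U)\|_{L^1(J;\dot H^1)}
\lesssim\|\nabla U_-\|_2+\|\nabla U\|^3_{L^3(J;L^r)} .
\]
Here $r=6d/(3d-4)$, and the last step uses the Hardy--Littlewood--Sobolev inequality. The same holds on every half-line $(-\infty,t]$. If $\|\nabla U_-\|_2$ is small, a continuity argument gives $\|U\|_S\lesssim\|\nabla U_-\|_2$. Otherwise we use Theorem \ref{MXZ} on $J$, which gives $\|U\|_S\le C(E)$.
\end{proof}

\section{Proof of Proposition \ref{random}}\label{proof-random}

\subsection{Chaining over unitary flows}

We work in the setting of \eqref{Ak}. Let $g$ be a standard complex Gaussian vector in $\HH$ and let $z=\Gamma g$, where $\|\Gamma\|\le b$. Let $2\le p<\infty$ and let $\tn{\cdot}$ be an equivalent norm on $L^p([0,T];\HH)$. Assume that
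\begin{equation}\label{typical}
\E\tn{\UU(\cdot)z}\le a\quad\text{for every deterministic continuous unitary path }\UU .
\end{equation}

\begin{lemma}\label{chain}
For every integer $J\ge1$ there is a random variable $\Xi=\Xi(g)\ge1$ with $\E\,\Xi\le2(J+1)$ and with the following property. For every $v\in L^2([0,T];\R^m)$ there is $Y\in H^1([0,T];\HH)$ such that $\tn{Y}\le4(J+1)a$ and
\[
|Y(0)-z|+\|(i\partial_t-H_v)Y\|_{L^2_t}\lesssim_T b\,\big(J\|v\|_{L^2}+\sqrt{\log\Xi}+2^{-J}|g|\big).
\]
\end{lemma}

The point is that $\Xi$ does not depend on $v$, so that $v$ may be chosen after $g$.

\begin{proof}
\emph{Step 1: flows driven by noise.} On an auxiliary probability space let $\beta^0,\dots,\beta^J$ be independent standard Brownian motions in $\R^m$. Let $\UU_j$ be the unitary solution of
\[
d\,\UU_j=iH_0\,\UU_j\,dt+i2^{-j}\sum_kA_k\,\UU_j\circ d\beta^j_k,\qquad\UU_j(0)=1 .
\]
For $F\in L^2([0,T];\HH)$ define
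\[
\Phi_jF=\int_0^T\UU_j(T)\,\UU_j(t)^*F(T-t)\,dt,\qquad\Psi_0=\Phi_0,\qquad\Psi_j=\Phi_j-\Phi_{j-1}\quad(j\ge1).
\]
Then $(\Phi_j^*z)(t)=\UU_j(T-t)\,\UU_j(T)^*z$. By \eqref{typical} and Markov's inequality, for fixed Brownian paths the set
\[
G_j=\{g'\in\HH:\ \tn{\Psi_j^*\Gamma g'}\le4a\}
\]
has Gaussian measure at least $\frac12$. Let $\lambda_j=\dist(g,G_j)$, and let $\tn{\cdot}_*$ be the dual norm. Writing $g$ as an element of $G_j$ plus a vector of length $\lambda_j$, we get
\begin{equation}\label{level}
\re\langle z,\Psi_jF\rangle\le4a\tn{F}_*+b\,\lambda_j|\Psi_jF|\qquad\text{for all }F .
\end{equation}
Define $\Xi(g)=\sum_{j=0}^J\E_\beta\,e^{\lambda_j^2/2}$. Lemma \ref{iso} and Fubini's theorem give $\E\,\Xi\le2(J+1)$.

\smallskip
\emph{Step 2: an inequality for an arbitrary potential.} Fix $g$ with $\Xi(g)<\infty$, and fix $v$ and $F$. Let $U(t,\tau)$ be the unitary propagator of $i\partial_t=H_v(t)$, and set
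\[
\varphi(\tau)=\int_\tau^TU(\tau,t)F(t)\,dt,\qquad \varrho=|\varphi(0)|+\|\varphi\|_{L^2_t} .
\]
We claim that
\begin{equation}\label{dual}
\re\langle z,\varphi(0)\rangle\le4(J+1)a\tn{F}_*+c\,\varrho,
\end{equation}
where $c=C_T\,b\,(J\|v\|_{L^2}+\sqrt{\log\Xi}+2^{-J}|g|)$.

Write $\check h(t)=h(T-t)$. Then $\partial_t\check\varphi=iH_{\check v}\check\varphi+\check F$, with $\check\varphi(0)=0$ and $\check\varphi(T)=\varphi(0)$. Let $Q$ be the measure under which the processes $\beta^j(t)-2^j\int_0^t\check v$ are independent standard Brownian motions. Under $Q$, $\Phi_jF$ is the value at time $T$ of the solution of the same equation with added noise of intensity $2^{-j}$. By Lemma \ref{noise},
\begin{equation}\label{close}
\|\Phi_jF-\varphi(0)\|_{L^2(Q)}\lesssim_T2^{-j}\varrho,\qquad\text{and hence}\quad\|\Psi_jF\|_{L^2(Q)}\lesssim_T2^{-j}\varrho
\end{equation}
for $0\le j\le J$. The variable $\lambda_j$ depends only on $\beta^{j-1}$ and $\beta^j$ (only on $\beta^0$ if $j=0$). Applying Lemma \ref{DV} to these paths gives
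\begin{equation}\label{cost}
\tfrac12\E_Q\lambda_j^2\le4^j\|v\|_{L^2}^2+\log\Xi .
\end{equation}
Now write $\varphi(0)=\sum_{j\le J}\Psi_jF+(\varphi(0)-\Phi_JF)$, use \eqref{level}, and take expectations under $Q$. By Cauchy--Schwarz, \eqref{close} and \eqref{cost},
\begin{align*}
\re\langle z,\varphi(0)\rangle\le{}&4(J+1)a\tn{F}_*\\
&+C_T\,b\,\varrho\Big(\sum_{j=0}^J2^{-j}\big(2^j\|v\|_{L^2}+\sqrt{\log\Xi}\big)+2^{-J}|g|\Big).
\end{align*}
This is \eqref{dual}.

\smallskip
\emph{Step 3: duality.} Let $\mathcal C\subset L^2([0,T];\HH)$ be the set of functions
\[
Y(t)+U(t,0)h+\int_0^tU(t,\tau)r(\tau)\,d\tau,\qquad\tn{Y}\le4(J+1)a,\quad|h|\le c,\quad\|r\|_{L^2_t}\le c .
\]
It is convex and weakly compact. Its support function at $F$ is the right side of \eqref{dual}. The left side of \eqref{dual} equals $\re\int_0^T\langle U(t,0)z,F(t)\rangle\,dt$. By the Hahn--Banach theorem, $U(\cdot,0)z\in\mathcal C$. The corresponding $Y$ satisfies $Y(0)=z-h$ and $(i\partial_t-H_v)Y=-ir$, as required.
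\end{proof}

\subsection{Application to a dyadic block}

It suffices to treat integer $T$. Let $\HH\subset L^2(\T^d)$ be the space of functions with spectrum in $|n|_\infty\le2N$, let $\Pi$ be the orthogonal projection onto $\HH$, and let $H_0=-\Delta$. Enumerate as $\psi_k$ the functions
\[
c_0N^{1-\frac d2}|n|^{-1}\cos(n\cdot x),\qquad c_0N^{1-\frac d2}|n|^{-1}\sin(n\cdot x),\qquad0<|n|_\infty\le2N,
\]
taking one $n$ from each pair $\pm n$. For a small $c_0=c_0(d)$ we have $\sum\|\psi_k\|_\infty^2\le1$, so the operators $A_k=\Pi\psi_k\Pi$ satisfy \eqref{Ak}. The potential $W=P_{\le N}V$ can be written as $\sum v_k\psi_k$, with
\[
\|v\|_{L^2}\sim N^{\frac d2-1}\|\nabla W\|_{L^2_{t,x}} .
\]

Take $z=z_N$, so that we may use $b\sim N^{-d/2-s}$, and let $\tn{\cdot}$ be the norm of $L^p([0,T]\times\T^d)$. For any unitary $\UU$ on $\HH$ and any $x$, the variable $(\UU z)(x)$ is a centered Gaussian of variance $O(b^2N^d)$. Hence \eqref{typical} holds with $a\lesssim_{p,T}N^{-s}$.

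Apply Lemma \ref{chain} with $2^J=N^d$. By the Borel--Cantelli lemma, almost surely $\Xi\lesssim_\omega N$ and $|g|\lesssim_\omega N^d$ for all dyadic $N$. On this event, for every $V$, we obtain $Y$ and $r$ with $(i\partial_t+\Delta)Y=\Pi(WY)+r$ and
\begin{gather}
\|Y\|_{L^p_{t,x}}\lesssim N^{-s}\log N,\notag\\
\|Y(0)-z_N\|_2+\|r\|_{L^2_{t,x}}\lesssim N^{-1-s}(\log N)\big(1+\|\nabla W\|_{L^2_{t,x}}\big).\label{Yr}
\end{gather}

The bound $|\hat V|\le B$ and the equation give the crude estimate $\|\partial_tY\|_{L^2_{t,x}}\lesssim N^d$. Let $q=1+p/2$. Differentiating $\int|Y|^q\,dx$ in time, we find
\[
\|Y\|_{L^\infty_tL^q}^q\lesssim\|Y\|_{L^p_{t,x}}^{q-1}\big(\|Y\|_{L^p_{t,x}}+\|\partial_tY\|_{L^2_{t,x}}\big).
\]
By Bernstein's inequality,
\[
\|Y\|_{L^\infty_{t,x}}\lesssim N^{2d/q}(N^{-s}\log N)^{1-1/q}\lesssim N^{-\kappa},
\]
provided $p$ was chosen large in terms of $d,s,\kappa$.

Finally let $\tilde P=P_{\le N}-P_{\le N/4}$ and $Z_N=\tilde PY$. Then $Z_N$ has the required spectrum and satisfies \eqref{Z1}. Moreover $\tilde Pz_N=z_N$, $\tilde P\Pi=\tilde P$, and
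\[
-f_N=[\tilde P,W]Y+\tilde Pr .
\]
The kernel of $\tilde P$ has first absolute moment $O(1/N)$. Therefore
\[
\|[\tilde P,W]Y\|_2\lesssim N^{-1}\|\nabla W\|_2\|Y\|_\infty .
\]
Since $f_N$ has spectrum in $|n|_\infty\le4N$, this and \eqref{Yr} give \eqref{Z2}. \qed

\section{Proof of Proposition \ref{energy}}\label{proof-energy}

Constants may depend on $\omega,\psi,T$ but not on $L$. Proposition \ref{random} with $V=0$ shows that $u(0)$ is bounded in $H^1+L^\infty$. By \eqref{pot},
\begin{equation}\label{initial}
\big||u(0)|^2\big|_K\lesssim1 .
\end{equation}

Fix $t_1\in(0,T]$. We construct $Z_N$ from the potential $\mathbf 1_{[0,t_1]}V$ and work on $[0,t_1]$. Let
\[
D^2=\int_0^{t_1}\big||u(t)|^2\big|_K^2\,dt .
\]
By \eqref{pot}, $\|\nabla P_{\le N}V\|_{L^2_{t,x}}\lesssim N^\theta D$. Since $\kappa>\theta$, summing \eqref{Z2} gives
\begin{equation}\label{forcing}
\|w(0)\|_{H^1}+\|f^0\|_{L^2_tH^1}\lesssim1+D .
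\end{equation}
By \eqref{Z1}, $Z$ and $|Z|^2$ are bounded in the H\"older space $C^\kappa$. With the notation of Lemma \ref{identity}, conservation of mass and \eqref{pot} then yield
\begin{equation}\label{basic}
\|w\|_2+\|\nabla V_2\|_\infty\lesssim1,\qquad
\|V\|_{H^{1-\theta}}^2+\|V_1\|_{H^{1-\theta}}^2+\big||w|^2\big|_K^2\lesssim1+\EE .
\end{equation}
We claim that
\begin{equation}\label{gronwall}
\EE'\lesssim1+\EE+\|f^0\|_{H^1}^2 .
\end{equation}

We insert $f=f^0+f^1$ in \eqref{dE}. Since $\|f^1\|_2\lesssim\|V\|_2$, the first two terms are acceptable by \eqref{basic}. So is the contribution of $f^0$ to the third term.

\subsection{The third and fourth terms}

The contribution of $f^1$ to the third term partly cancels the fourth term. Their sum is
\[
\sum_N\Big(\int\nabla(P_{\le N}V-V_2)\cdot\im(\bar Z_N\nabla w)+\int(P_{>N}V)\im(\nabla\bar w\cdot\nabla Z_N)\Big).
\]
We have $\|\nabla P_{\le N}V\|_2+N\|P_{>N}V\|_2\lesssim N^\theta\|V\|_{H^{1-\theta}}$. By \eqref{Z1} and Bernstein's inequality, the $N$-th summand is therefore $O(N^{\theta-\kappa}(1+\EE))$.

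\subsection{The last term}

Fix $N$ and split $w=w^{\rm lo}+w^{\rm hi}$, where $w^{\rm lo}=P_{\le N/64}w$. For $\sigma=0,1$, and hence for $\sigma=\theta$,
\[
\|\overline{w^{\rm hi}}\,\nabla Z_N\|_{H^\sigma}\lesssim N^{\sigma-\kappa}\|\nabla w\|_2 .
\]
Since $\nabla V_1$ is controlled in $H^{-\theta}$, the part $w^{\rm hi}$ contributes $O(N^{\theta-\kappa}(1+\EE))$.

The part $w^{\rm lo}$ contributes $-\int\rho_1G$, where $G=K\dv\im(\overline{w^{\rm lo}}\,\nabla Z_N)$. The spectrum of $G$ lies in $N/8\le|n|_\infty\le4N$, and so
\[
|G|\lesssim N^{6-d-\kappa}\,k_N*|w| .
\]
Decompose
\[
\rho_1=|w^{\rm lo}|^2+\re\big(w^{\rm hi}\,\overline{(w+w^{\rm lo})}\big)+2\re(w\bar Z).
\]
The first piece is orthogonal to $G$.

For the second piece, we use $|w^{\rm lo}|^2+(k_N*|w|)^2\lesssim k_N*|w|^2$ and the decay of $\hat k$ to get
\[
\int(|w|^2+|w^{\rm lo}|^2)(k_N*|w|)^2\lesssim\int|w|^2\,(k_N*|w|^2)\lesssim\|w\|_2^4+N^{d-4}\big||w|^2\big|_K^2 .
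\]
Since $\|w^{\rm hi}\|_2\lesssim N^{-1}\|\nabla w\|_2$, this piece contributes at most a constant times
\[
N^{-1}N^{6-d-\kappa}N^{\frac d2-2}(1+\EE)=N^{3-\frac d2-\kappa}(1+\EE)\le N^{\theta-\kappa}(1+\EE).
\]

For the third piece, split $Z$ in the same way as $w$. This shows that the part of $w\bar Z$ with frequencies $|n|_\infty\ge N/8$ is $O(N^{-\kappa}\|w\|_{H^1})$ in $L^2$. Its contribution is thus $O(N^{6-d-2\kappa}(1+\EE))$, and $6-d\le2\theta$.

All these bounds are summable in $N$, which proves \eqref{gronwall}.

\subsection{Conclusion}

By \eqref{initial}, $|\rho_1(0)|_K\lesssim1$. Together with \eqref{forcing} this gives $\EE(0)\lesssim1+D^2$. From \eqref{gronwall} and \eqref{forcing} we obtain
\begin{equation}\label{ED}
\sup_{[0,t_1]}\EE\lesssim1+D^2 .
\end{equation}
In particular
\[
\big||u(t_1)|^2\big|_K^2\lesssim1+\int_0^{t_1}\big||u(t)|^2\big|_K^2\,dt .
\]
This inequality no longer refers to the decomposition, and it holds for every $t_1\le T$ with the same constant. Gronwall's inequality gives $D\lesssim1$. The proposition now follows from \eqref{forcing}, \eqref{basic} and \eqref{ED} with $t_1=T$. \qed

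\section{Proof of Proposition \ref{critical}}\label{proof-critical}

We first reduce to a bound for the $S$ norm. In \eqref{near2} choose $\eps$, and then $\delta$, small in terms of $E$. A continuity argument shows that $\|w\|_X\le E+2$ on every subinterval on which $\|w\|_S$ is small enough in terms of $E$. By subdivision, $\|w\|_{X(I)}$ is bounded in terms of $E$ and $\|w\|_{S(I)}$.

Define $\Lambda_0$ by $\Lambda_0^4=2+A(E)E^2$, with $A(E)$ from Lemma \ref{euclid}. We show that $\|w\|_{S(I)}\le\Lambda_0$ when $\delta$ is small. Suppose not. After translating and shortening the intervals, we find $I_n=[0,T_n]$ with $T_n\to0$, and $w_n\in X(I_n)$, such that
\begin{gather*}
(i\partial_t+\Delta)w_n=\NN(w_n)+e_n,\qquad\|e_n\|_{L^1_tH^1}\to0,\\
\|w_n\|_{L^\infty_tH^1}\le E,\qquad\|w_n\|_{S(I_n)}=\Lambda_0 .
\end{gather*}
Extend $w_n$ outside $I_n$ as a free wave. By the previous paragraph, $w_n$ is bounded in $X([-1,1])$. We pass to subsequences freely.

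\subsection{Euclidean limits}

A \emph{frame} is a sequence $(N_n,t_n,y_n)$ with $N_n\to\infty$ dyadic, $t_n\in I_n$ and $y_n\in\T^d$. Given a frame, set
\[
U_n(t,x)=N_n^{1-\frac d2}\,w_n(t_n+N_n^{-2}t,\;y_n+N_n^{-1}x),\qquad J_n=N_n^2(I_n-t_n).
\]
On a period cell, $\nabla U_n(t)$ is bounded in $L^2$, $U_n(t)$ is bounded in $L^{2d/(d-2)}$, and the rescaled potential is bounded in $L^{d/2}$. By the equation and the Arzel\`a--Ascoli and Rellich theorems, we may assume that $U_n\to U$ in $C_{\rm loc}(\R;L^2_{\rm loc})$, with $\|\nabla U\|_{L^\infty_tL^2}\le E$. We may also assume that $J_n$ converges to an interval $J$, possibly degenerate.

The rescaled potential equals
\[
\int_{[-\pi N_n,\pi N_n]^d}c_d|y|^{-4}|U_n(t,x-y)|^2\,dy+O(N_n^{-2}).
\]
By H\"older's inequality the region $|y|>\ell$ contributes $O(\ell^{-2})$. So for each $t$ the rescaled nonlinearity converges to $\NN_0(U(t))$ in the sense of distributions. By Fatou's lemma and the bound in $X$,
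\[
(i\partial_t+\Delta)U=\mathbf 1_J\,\NN_0(U)\in L^1_t\dot H^1 .
\]
Thus Lemma \ref{euclid} applies to $U$.

\subsection{The incoming waves come from the initial data}

Let $\hat\zeta\in C_c^\infty(\R^d\setminus\{0\})$. Let $\zeta_n$ be the free wave on $\T^d$ which at time $t_n$ is the periodization of $N_n^{d/2-1}\zeta(N_n(x-y_n))$. We claim that
\begin{equation}\label{incoming}
\langle\nabla w_n(0),\nabla\zeta_n(0)\rangle\longrightarrow\langle\nabla U_-,\nabla\zeta\rangle .
\end{equation}

Fix $\tau>0$. At time $t_n-\tau N_n^{-2}$, the pairing $\langle\nabla w_n,\nabla\zeta_n\rangle$ converges to $\langle\nabla U(-\tau),\nabla e^{-i\tau\Delta}\zeta\rangle$. As $\tau\to\infty$ this tends to the right side of \eqref{incoming}. The pairing is constant for negative times. So it suffices to prove that
\begin{equation}\label{past}
\lim_{\tau\to\infty}\limsup_{n\to\infty}\Big|\int_{I_n'}\langle\nabla\NN(w_n),\nabla\zeta_n\rangle\,dt\Big|=0,
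\end{equation}
where $I_n'=I_n\cap\{t\le t_n-\tau N_n^{-2}\}$.

By \eqref{kernel}, on $I_n'$ we have $|\Delta\zeta_n|\lesssim N_n^{d/2+1}(\tau^{-d/2}+T_n^{d/2})$. Interpolating with the $L^3$ Strichartz estimate gives
\[
\|\Delta\zeta_n\|_{L^4(I_n'\times\T^d)}\lesssim N_n^{\frac{d+2}4}(\tau^{-d/2}+T_n^{d/2})^{1/4}.
\]
By \eqref{near1}, at a cost $O(\eps)+o(1)$ we may replace $\NN(w_n)$ in \eqref{past} by $\sum_{M\ge R}K_M(|w_n^M|^2)w_n^M$. Only the terms with $M\gtrsim N_n/R$ contribute. By \eqref{S1},
\[
\|K_M(|w_n^M|^2)w_n^M\|_{L^{4/3}_{t,x}}\lesssim M^{4-d}\|w_n^M\|_{L^4_{t,x}}^3\lesssim_RM^{-\frac{d+2}4}.
\]
Hence the upper limit in \eqref{past} is $O(\eps)+O_\eps(\tau^{-d/8})$. This proves \eqref{past} and \eqref{incoming}.

Call two frames \emph{orthogonal} if
\[
|\log(N_n/N_n')|+N_n^2|t_n-t_n'|+N_n\dist(y_n,y_n')\to\infty ,
\]
and \emph{equivalent} if this quantity is bounded. Test waves attached to orthogonal frames satisfy $\langle\nabla\zeta_n,\nabla\zeta_n'\rangle\to0$. Indeed, if the scales separate, the spectra are eventually disjoint. If the scales are comparable and the times separate, we use \eqref{kernel}. In the remaining case we use the spatial decay of Schwartz functions. Moreover $\|\nabla\zeta_n\|_2\to\|\nabla\zeta\|_2$.

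Let $U^1,\dots,U^k$ be the limits in pairwise orthogonal frames. Testing $w_n(0)$ against a sum of such waves and using \eqref{incoming}, we obtain $\sum_j\|\nabla U^j_-\|_2^2\le E^2$. By Lemma \ref{euclid},
\begin{equation}\label{bessel}
\sum_j\|U^j\|_{S(\R)}^4\le A(E)E^2 .
\end{equation}

\subsection{Finitely many frames carry the norm}

For $\eta>0$ let
\[
\mathcal B_n=\{(N,t,x):\ t\in I_n,\ |P_Nw_n(t,x)|\ge\eta N^{\frac d2-1}\}.
\]
By \eqref{S1}, the complement of $\mathcal B_n$ contributes to $\|w_n\|_{S(I_n)}^4$ at most
\[
\eta\sum_NN^{5-\frac d2}\|P_Nw_n\|_{L^3_{t,x}}^3\lesssim\eta\|w_n\|_X^3 .
\]
Fix $\eta$ so that this is at most $1$.

Bernstein's inequality, the equation, and the bound $\|\NN(w)\|_{H^{-1}}\lesssim\|w\|_{H^1}^3$ give
\[
N^{1-\frac d2}|P_Nw_n(t,x)-P_Nw_n(t',x')|\lesssim_EN\dist(x,x')+N^2|t-t'|+\|e_n\|_{L^1_tH^1}.
\]
Hence, for large $n$ and a small $c=c(E,\eta)$, each point of $\mathcal B_n$ is the center of a parabolic ball of radius $c/N$ on which $|P_Nw_n|\ge\frac\eta2N^{d/2-1}$. Each such ball contributes at least a fixed positive amount to $\|w_n\|^4_{S([-1,1])}$, which is bounded. Taking a maximal separated subset, we conclude that $\mathcal B_n$ is covered by a bounded number of cells
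\[
\{N_*\}\times\{(t,x):\ N_*^2|t-t_*|+N_*\dist(x,x_*)\le1\},\qquad (N_*,t_*,x_*)\in\mathcal B_n .
\]

Along a subsequence the number of cells is constant. Cells whose frequency stays bounded contribute $O(T_n)$. The centers of the other cells form frames, and we may assume that any two of them are equivalent or orthogonal. Choose one frame in each equivalence class, with rescaled functions $U_n^j$ and limit $U^j$.

In the variables of the $j$-th frame, the cells of its class lie in a fixed compact set and involve a fixed finite set of frequencies $\lambda\in2^\Z$. For each $\lambda$, $P_\lambda U^j_n\to P_\lambda U^j$ pointwise and boundedly. Since the $S$ norm is scale invariant, \eqref{bessel} gives
\[
\Lambda_0^4\le1+\sum_j\|U^j\|_{S(\R)}^4\le1+A(E)E^2 .
\]
This contradicts the choice of $\Lambda_0$. \qed

\end{document}
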